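\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Griff}{\mathrm{Griff}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Infinite generation of Griffiths groups for Jacobians of genus five and intermediate Jacobians of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We prove that the Jacobian of a very general curve of genus $5$ has Griffiths groups of infinite rank in codimensions $3$ and $4$. The same holds for the intermediate Jacobian of a very general cubic threefold, and for every principally polarized abelian fivefold with at least $13$ moduli. The cycles have trivial Abel-Jacobi invariant, and are distinguished by the jets of their infinitesimal invariants.
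\end{abstract}

\section{Introduction}

Our purpose in this paper is to give a criterion for the very general member of a family of abelian fivefolds to have a Griffiths group of infinite rank, and to apply it to Jacobians and intermediate Jacobians.

We work over $\C$, and all cycles have rational coefficients. Thus $\Griff^p(X)=\CH^p(X)_{hom}/alg$ is a $\Q$-vector space. Clemens \cite{clemens} discovered that it can be infinite dimensional. For the Jacobian $JC$ of a very general curve of genus $g\geq3$, the Griffiths group of $1$-cycles is nonzero by Ceresa's theorem \cite{ceresa}. When $g=3$, it is infinite dimensional by a theorem of Nori \cite{nori} (see also Bardelli \cite{bardelli}). Nori uses the fact that a very general abelian threefold is isogenous to infinitely many Jacobians, each of which brings its own Ceresa cycle. This is special to genus $3$, and leaves the following question.

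\begin{ques}\label{question}
Does the Jacobian of a very general curve of genus $g$ have an infinite dimensional Griffiths group for some $g\geq4$?
\end{ques}

The cycles constructed from the curve itself do not suffice, since Beauville's tautological ring \cite{beauvillejac} is finite dimensional. Neither do the normal functions on moduli spaces of curves with level structure, by the work of Hain \cite{hain}. The closest result is due to Fakhruddin \cite{fakhruddin}. Using Abel-Prym curves, he proved that a very general abelian fivefold has infinite dimensional Griffiths groups in codimensions $3$ and $4$. Jacobians form a subvariety of codimension $3$ in the moduli space of abelian fivefolds, and independent cycles may become dependent, or trivial, when they are specialized to it. To our knowledge, Question \ref{question} has remained open.

In order to state our results, we use the Beauville decomposition \cite{beauvilledec}
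$$\CH^p(A)=\bigoplus_s\CH^p(A)_s$$
of the Chow groups of an abelian variety, where the multiplication $\mu_k$ by $k$ acts on $\CH^p(A)_s$ by $\mu_k^*=k^{2p-s}$. As $\mu_k^*$ acts by $k^{2p}$ on $H^{2p}(A,\Q)$ and by $k^{2p-1}$ on the intermediate Jacobian, the cycles in $\CH^p(A)_2$ are homologous to $0$ and Abel-Jacobi trivial. In particular $\CH^p(A)_2/alg$ is a direct summand of $\Griff^p(A)$. Our main result answers Question \ref{question} affirmatively.

\begin{theo}\label{main}
Let $A$ be one of the following abelian fivefolds:

(i) the Jacobian of a very general curve of genus $5$;

(ii) the Jacobian of a very general hyperelliptic curve of genus $5$;

(iii) the intermediate Jacobian of a very general cubic threefold.

\noindent Then $\CH^3(A)_2/alg$ and $\CH^4(A)_2/alg$ are infinite dimensional.
\end{theo}

\begin{coro}
If $C$ is a very general curve of genus $5$, the Abel-Jacobi trivial $1$-cycles on the fourfold $C^4$ span an infinite dimensional subspace of $\Griff^3(C^4)$.
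\end{coro}
{\bf Proof.} We have $\CH^3(JC)_2=\CH^3(h^4(JC))$, and the Chow motive $h^4(JC)$ is a direct summand of $h^1(JC)^{\otimes4}$ by \cite{kunnemann2}, hence of $h(C^4)$. Correspondences preserve both algebraic equivalence and Abel-Jacobi equivalence.
\cqfd

We deduce Theorem \ref{main} from a general criterion. Let $M$ be a connected component of the moduli space of principally polarized abelian fivefolds with level $3$ structure, and let $\mathcal A\rightarrow M$ be the universal family. The variety $M$ is smooth of dimension $15$, and $T_{M,s}=\Sym^2H^{0,1}(\mathcal A_s)$.

\begin{theo}\label{criterion}
Let $S\subset M$ be an irreducible subvariety with the following property: for general $s\in S$, there is a $2$-dimensional subspace $W\subset H^{0,1}(\mathcal A_s)$ such that
\begin{equation}\label{condition}
\Sym^2W\subset T_{S,s}.
\end{equation}
Let $Y\subset M$ be any irreducible subvariety containing $S$. Then for very general $y\in Y$, the spaces $\CH^3(\mathcal A_y)_2/alg$ and $\CH^4(\mathcal A_y)_2/alg$ are infinite dimensional.
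\end{theo}

For example, one can take for $S$ the family of products $A_2\times A_3$, where $A_3$ is any fixed principally polarized threefold and the surface $A_2$ varies. Condition (\ref{condition}) is also automatic when $S$ has codimension at most $2$, and this gives the following extension of Fakhruddin's theorem, which is the case of transcendence degree $15$.

\begin{theo}\label{thirteen}
Let $A$ be a principally polarized complex abelian fivefold whose field of moduli has transcendence degree at least $13$ over $\Q$. Then $\CH^3(A)_2/alg$ and $\CH^4(A)_2/alg$ are infinite dimensional.
\end{theo}

We use the same cycles as Fakhruddin, namely the transforms of Abel-Prym curves by isogenies, and we detect them with Voisin's infinitesimal invariant for algebraic equivalence \cite{voisin}. Their invariants are the translates under $Sp(10,\Q)$ of a single local section of a homogeneous vector bundle on the Siegel space. The main step is to show that these translates remain sufficiently independent after restriction to $S$. For this we pass to the action of the Lie algebra, and produce linear combinations of translates whose invariants along $S$ vanish to any prescribed order at a given point.

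\section{Infinitesimal invariants of $1$-cycles on abelian fivefolds}

\subsection{A test for algebraic equivalence}\label{sectest}

Let $\pi:\mathcal X\rightarrow B$ be a principally polarized abelian scheme of relative dimension $5$ over a smooth irreducible quasi-projective variety. The Beauville decomposition extends to $\CH^p(\mathcal X)$ by \cite{demu}. We denote by $\mathcal H^{p,q}$ the Hodge bundles, and by $\overline\nabla$ the $\mathcal O_B$-linear maps induced by the Gauss-Manin connection.

The filtration of $\Omega^p_{\mathcal X}$ by the subbundles $\pi^*\Omega_B^i\wedge\Omega_{\mathcal X}^{p-i}$ gives a spectral sequence converging to $R^q\pi_*\Omega_{\mathcal X}^p$, whose first differential is $\overline\nabla$. The action of the $\mu_k^*$ shows that it degenerates at $E_2$. For $p+q=8$, it identifies the summand of $R^q\pi_*\Omega^p_{\mathcal X}$ on which $\mu_k^*=k^6$ with the middle cohomology of the complex
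\begin{equation}\label{higgs}
\Omega_B\otimes\mathcal H^{p-1,q-1}\stackrel{\overline\nabla}{\longrightarrow}
\Omega_B^2\otimes\mathcal H^{p-2,q}\stackrel{\overline\nabla}{\longrightarrow}
\Omega_B^3\otimes\mathcal H^{p-3,q+1}.
\end{equation}
If $\mathcal Z\in\CH^4(\mathcal X)_2$, the class of $\mathcal Z$ in $H^4(\mathcal X,\Omega^4_{\mathcal X})$ thus gives a section $\delta[\mathcal Z]$ of the middle cohomology of (\ref{higgs}) for $p=q=4$. This is the infinitesimal invariant of $\mathcal Z$. It is linear in $\mathcal Z$, and compatible with base change and with pull-back by isogenies. We will use the following case of \cite[Theorem 0.1 and Proposition 1.4]{voisin}.

\begin{theo}[Voisin]\label{theovoisin}
If $\mathcal Z\in\CH^4(\mathcal X)_2$ is algebraically equivalent to $0$ on all the fibers of $\pi$, then over a dense Zariski open set of $B$, the section $\delta[\mathcal Z]$ lies in the image, under wedge product, of
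$$\Omega_B\otimes\mathrm{Ker}\,(\overline\nabla:\Omega_B\otimes\mathcal H^{2,4}\rightarrow\Omega_B^2\otimes\mathcal H^{1,5}).$$
\end{theo}

We apply this in the dual form. Fix $b\in B$ and write
$$T=T_{B,b},\quad E=H^{1,0}(\mathcal X_b),\quad V=H^{0,1}(\mathcal X_b),\quad H^{p,q}=\textstyle\bigwedge^pE\otimes\bigwedge^qV.$$
The polarization identifies $V$ with $E^*$. The differential of the period map sends $u\in T$ to an element of $\Sym^2V\subset\mathrm{Hom}(E,V)$, which acts on $\bigwedge(E\oplus V)$ as a derivation vanishing on $V$. By Poincar\'e duality, the maps $\overline\nabla$ are, up to sign, the transposes of the Koszul differentials
$$\partial(u_1\wedge\ldots\wedge u_k\otimes n)=\sum_i(-1)^{i-1}u_1\wedge\ldots\wedge\widehat{u_i}\wedge\ldots\wedge u_k\otimes u_i\cdot n.$$
Hence $\delta[\mathcal Z]$ can be evaluated at $b$ on any element of $\bigwedge^2T\otimes H^{3,1}$ annihilated by $\partial$.

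Let $e_1,\ldots,e_5$ be a basis of $V$, and let $x_1,\ldots,x_5$ be the dual basis of $E$. Let $W=\langle e_1,e_2\rangle$. The space $\Sym^2W$ has the basis
$$u_1:x_1\mapsto e_1,\qquad u_2:x_1\mapsto e_2,\ x_2\mapsto e_1,\qquad u_3:x_2\mapsto e_2,$$
where the $x_i$ which are not displayed are sent to $0$. We attach to the basis $(e_i)$ the element
\begin{equation}\label{eqw}
w=u_1\wedge u_2\otimes x_3\wedge x_4\wedge x_5\wedge e_1\ \in\ \textstyle\bigwedge^2(\Sym^2W)\otimes H^{3,1}.
\end{equation}
The next lemma is a variant of \cite[Lemma 2.1]{voisin}.

\begin{lemm}\label{letest}
Assume that $T$ injects in $\Sym^2V$ and contains $\Sym^2W$. Then $\partial w=0$, and $\langle\alpha\wedge\xi,w\rangle=0$ for any $\alpha\in T^*$ and any $\xi\in T^*\otimes H^{2,4}$ such that $\overline\nabla\xi=0$.
\end{lemm}
{\bf Proof.} Put $\kappa=x_3\wedge x_4\wedge x_5$ and $m=\kappa\wedge e_1$. The $u_i$ annihilate $\kappa$ and $m$, so $\partial w=0$. We have
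$$u_1\otimes m=-\partial(u_1\wedge u_2\otimes\kappa\wedge x_2),$$
$$u_2\otimes m=\partial(u_1\wedge u_2\otimes\kappa\wedge x_1-u_1\wedge u_3\otimes\kappa\wedge x_2).$$
Thus $\xi$ vanishes on $u_1\otimes m$ and $u_2\otimes m$, and
$$\langle\alpha\wedge\xi,w\rangle=\alpha(u_1)\langle\xi,u_2\otimes m\rangle-\alpha(u_2)\langle\xi,u_1\otimes m\rangle=0.$$
\cqfd

\subsection{The primitive part of the invariant}

Let $\theta$ be the class of the polarization, and let
$$\Pi=\mathrm{Ker}\,(\theta^2:H^4(\mathcal X_b,\C)\rightarrow H^8(\mathcal X_b,\C))$$
be the primitive cohomology of degree $4$. It is an irreducible representation of $Sp(10,\C)$, and it is Poincar\'e dual to the summand $\theta\Pi$ of $H^6=\theta\Pi\oplus\theta^2H^2$. We write $H_2(\Sym^2V,\Pi)$ for the second homology group of the complex $(\bigwedge^\bullet\Sym^2V\otimes\Pi,\partial)$.

\begin{lemm}\label{lekostant}
The $GL(V)$-module $H_2(\Sym^2V,\Pi)$ is irreducible, and the class of $w$ is a nonzero element of it. In particular, all of this homology comes from $\bigwedge^2\Sym^2V\otimes\Pi^{3,1}$.
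\end{lemm}
{\bf Proof.} The space $\Sym^2V$ is the abelian nilradical of a Siegel parabolic subalgebra of $\mathfrak{sp}(10,\C)$, and our complex computes its Lie algebra homology with coefficients in $\Pi$. By Kostant's theorem \cite[Theorem 5.14]{kostant}, the homology in degree $k$ is a sum of irreducible $GL(V)$-modules, one for each Schubert cell of dimension $k$ in the Lagrangian Grassmannian. These cells are indexed by strict partitions of $k$, so there is only one for $k=2$.

The vectors $x_3,x_4,x_5,e_1$ span an isotropic subspace, so their product is primitive. Hence $w$ is a cycle in our complex. To see that it is not a boundary, consider the weights for the diagonal torus of $GL(V)$. The weight of $w$ is $(4,1,-1,-1,-1)$. If this weight occurred in $\bigwedge^3\Sym^2V\otimes\bigwedge^4E$, then $(4,2,0,0,0)$ or $(5,1,0,0,0)$ would be a weight of $\bigwedge^3\Sym^2V$, hence of $\bigwedge^3\Sym^2W$. But the last space is a line of weight $(3,3,0,0,0)$.

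Finally, the Hodge grading is preserved by $GL(V)$, which gives the last statement.
\cqfd

By K\"unnemann's Lefschetz decomposition \cite{kunnemann}, there is an idempotent relative correspondence $\varpi$ on $\mathcal X/B$ which acts on $\bigoplus_iR^i\pi_*\C$ as the projector onto $\theta\Pi$, and which sends $\CH^4(\mathcal X)$ to $\CH^4(\mathcal X)_2$. For the cycles in its image, the nonvanishing of the infinitesimal invariant can be checked topologically.

\begin{lemm}\label{lebetti}
Assume that $B$ is affine and that the period map is a local isomorphism. Let $\mathcal Z\in\varpi\,\CH^4(\mathcal X)$. If $\delta[\mathcal Z]=0$, then $[\mathcal Z]=0$ in $H^8(\mathcal X,\C)$.
\end{lemm}
{\bf Proof.} The correspondence $\varpi$ acts compatibly on the algebraic cohomology groups $H^q(\mathcal X,\Omega^p_{\mathcal X})$ and $\mathbb H^8(\mathcal X,\Omega_{\mathcal X}^{\geq p})$. As $B$ is affine, for $p+q=8$ the group $\varpi H^q(\mathcal X,\Omega^p_{\mathcal X})$ is the space of sections of the middle cohomology of the $\theta\Pi$-part of (\ref{higgs}). By Lemma \ref{lekostant}, this complex is exact in the middle at every point of $B$, unless $p=4$. It follows that $\varpi\,\mathbb H^8(\mathcal X,\Omega_{\mathcal X}^{\geq5})=0$, so the map
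$$\varpi\,\mathbb H^8(\mathcal X,\Omega_{\mathcal X}^{\geq4})\rightarrow\varpi H^4(\mathcal X,\Omega^4_{\mathcal X})$$
is injective. The class of $\mathcal Z$ in the group on the left has image $\delta[\mathcal Z]$, and therefore vanishes. So does its image $[\mathcal Z]$ in $\mathbb H^8(\mathcal X,\Omega_{\mathcal X}^\bullet)=H^8(\mathcal X,\C)$.
\cqfd

Let us say that a class in $H^*(\mathcal X,\C)$ is {\it generically zero} if it vanishes over a dense Zariski open set of $B$. This property is stable under specialization:

\begin{lemm}\label{lespec}
Let $B'\rightarrow B$ be any morphism, with $B'$ smooth and irreducible. If $c\in H^*(\mathcal X,\C)$ is generically zero, then so is its pull-back to $\mathcal X\times_BB'$.
\end{lemm}
{\bf Proof.} We may assume that $B'$ is a smooth locally closed subvariety of $B$. Near its generic point, it is joined to $B$ by a chain of smooth subvarieties, each of which is a divisor in the next one. By induction we may thus assume that $B'$ is a divisor. Shrinking $B$ around the generic point of $B'$, we may further assume that $\mathcal O_B(B')$ is trivial and that $c$ vanishes over $B\setminus B'$. Then $c=i_*c'$, where $i$ is the inclusion of $\mathcal X_{B'}$ in $\mathcal X$, and $i^*c=c_1(N_{\mathcal X_{B'}/\mathcal X})\cup c'=0$.
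\cqfd

\section{Abel-Prym curves and their transforms by isogenies}

\subsection{The Prym family}

Our starting point is the following result. It is the infinitesimal form of a nonvanishing statement due to Fakhruddin \cite{fakhruddin}, and we give a direct proof of the version that we need.

\begin{prop}\label{proprym}
There exist a principally polarized abelian scheme $\mathcal P\rightarrow U$ of relative dimension $5$ over a smooth variety, whose period map is a local isomorphism, and a cycle $\mathcal Z\in\varpi\,\CH^4(\mathcal P)$ such that $\delta[\mathcal Z]\neq0$.
\end{prop}
{\bf Proof.} We first construct a family of curves in a fixed abelian variety. Let $A_0=E_1\times\ldots\times E_5$ be a product of elliptic curves, with the polarization $\theta_0=\sum\theta_i$, where $\theta_i$ is the pull-back of the class of a point of $E_i$. We view the $E_i$ as subgroups of $A_0$, and we fix four distinct points $p,-p,c,c'$ on $E_1$. For general $a=(a_1,a_2)\in E_1\times E_2$, the curve
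$$\Gamma_a=E_1\cup(a_1+E_2)\cup(a_1+a_2+E_3)\cup(c+E_4)\cup(c'+E_5)\subset A_0$$
is a nodal tree of five elliptic curves. Let $\Gamma\subset B'\times A_0$ be the total space of this family, where $B'$ is open in $E_1\times E_2$. If $dz_i$ is a nonzero holomorphic form on $E_i$, the class
$$\beta=dz_1\wedge dz_2\wedge(\theta_3-\theta_4)\in H^4(A_0,\C)$$
satisfies $\theta_0^2\wedge\beta=0$, so it is primitive. It vanishes on all the components of $\Gamma$ except the third one, and we get
\begin{equation}\label{eqform}
pr_{B'*}([\Gamma]\cup pr_{A_0}^*\beta)=da_1\wedge da_2\quad{\rm in}\ H^2(B',\C).
\end{equation}
A nonzero holomorphic form on a smooth projective variety has a nonzero cohomology class on any dense Zariski open set. Hence the component of $[\Gamma]$ in $H^2(B',\C)\otimes\theta_0\Pi$ is not generically zero, and this remains true after an \'etale base change of $B'$.

Next we deform $\Gamma_a\cup(-\Gamma_a)$ to an Abel-Prym curve. Let $C_a$ be the stable curve of genus $6$ obtained from $\Gamma_a$ by identifying $p$ and $-p$. It has a connected \'etale double cover $\widetilde C_a$, the Wirtinger cover, which is the union of two copies of $\Gamma_a$, the point $p$ of each copy being glued to the point $-p$ of the other. Fix a point $a$. Since \'etale covers deform uniquely, there is a smooth irreducible affine variety $B$, \'etale over the moduli stack of stable curves of genus $6$, with an \'etale double cover $\widetilde{\mathcal C}\rightarrow\mathcal C$ of the universal curve which extends $\widetilde C_a\rightarrow C_a$. After replacing $B'$ by an \'etale neighborhood of $a$, the family of Wirtinger covers is induced by a morphism $B'\rightarrow B$. The total space $\widetilde{\mathcal C}$ is smooth. We denote its covering involution by $\iota$.

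Let $\mathcal P$ be the neutral component of the kernel of $1+\iota^*$ in the semi-abelian scheme $\mathrm{Pic}^0(\widetilde{\mathcal C}/B)$ (cf.\ \cite{beauvilleprym}). The dual graph of $\widetilde C_a$ has a single cycle, on which $\iota$ acts by a rotation. Thus $\iota^*$ is the identity on the toric part of $\mathrm{Pic}^0(\widetilde C_a)$, and $\mathcal P_a$ has no toric part. After shrinking $B$ and $B'$, it follows that $\mathcal P$ is an abelian scheme of relative dimension $5$. The principal polarization $\theta$ of the Prym varieties of the smooth covers extends over $B$.

On the smooth fibers we have the Abel-Prym map $\phi(x)=\mathcal O(x-\iota x)$. A rational $B$-map from a regular scheme to an abelian scheme is a morphism \cite[8.4, Corollary 6]{blr}, so we get $\phi:\widetilde{\mathcal C}\rightarrow\mathcal P$, and $\phi\circ\iota=-\phi$. We put
$$\mathcal D=(2\phi)_*[\widetilde{\mathcal C}]\in\CH^4(\mathcal P),\qquad\mathcal Z=\varpi\,\mathcal D.$$

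Let us compute $\mathcal D$ over $B'$. On each component of the first copy of $\Gamma$, the map $\phi$ is a homomorphism followed by a translation. As $\Gamma_a$ is connected, there are a homomorphism $f_0:B'\times A_0\rightarrow\mathcal P_{B'}$ and a section $\sigma$ of $\mathcal P_{B'}$ such that $\phi=f_0+\sigma$ on this copy. The gluing gives $\phi(p)=-\phi(-p)$, so that $2\sigma=0$. With $f=2f_0$, we thus have
\begin{equation}\label{eqD}
\mathcal D_{B'}=f_*(\Gamma+\mu_{-1*}\Gamma).
\end{equation}
The class of an Abel-Prym curve is a nonzero multiple of $\theta^4$ \cite[12.2]{bl}, and by continuity this is true of $\mathcal D_b$ for every $b\in B$. Seen in $H_2=\bigwedge^2H_1$, the class $\theta^4$ is a nonzero multiple of the inverse of the symplectic form $\theta$. Similarly $[\Gamma_a]=\sum[E_i]$ is a nonzero multiple of the inverse of $\theta_0$. It then follows from (\ref{eqD}) that $f$ is an isogeny, and that $f^*\theta$ is proportional to $\theta_0$ on the fibers. Consequently $f^*[\mathcal Z_{B'}]$ is a nonzero multiple of the component of $[\Gamma]$ in $H^2(B',\C)\otimes\theta_0\Pi$; here we use that $\mu_{-1}$ acts trivially on $H^6(A_0,\C)$. By (\ref{eqform}) and Lemma \ref{lespec}, the class $[\mathcal Z]$ is not generically zero over $B$.

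The moduli space of connected \'etale double covers of smooth curves of genus $6$ is irreducible of dimension $15$, and the Prym map to the moduli space of abelian fivefolds is dominant \cite{beauvilleprym}, \cite{dosmith}. Hence the period map of $\mathcal P$ is a local isomorphism on a dense affine open set $U\subset B$. By Lemma \ref{lebetti}, we have $\delta[\mathcal Z]\neq0$ on $U$.
\cqfd

\subsection{Jets of the translated invariants}

Let $H$ be a symplectic $\Q$-vector space of dimension $10$, and let $G=Sp(H)$. The Siegel space $\mathfrak H$ is an open $G(\R)$-orbit in the Grassmannian of Lagrangian subspaces $E\subset H_\C$. To such a subspace we associate $V=H_\C/E$, the primitive part $\Pi$ of $\bigwedge^4(E\oplus V)$, and the vector space $H_2(\Sym^2V,\Pi)^*$. These spaces are the fibers of a $G(\C)$-equivariant holomorphic vector bundle $\mathcal E$ on the Lagrangian Grassmannian.

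In the situation of Proposition \ref{proprym}, a local symplectic trivialization of $R^1\pi_*\Q$ identifies a small ball in $U$ with an open set $D\subset\mathfrak H$. The invariant $\delta[\mathcal Z]$ then becomes a holomorphic section $\delta$ of $\mathcal E$ over $D$, and we choose the ball so that $\delta$ is not identically zero. This is the only property of $\delta$ used in the next proposition.

Let $(S,s_0)$ be a germ of complex submanifold of $\mathfrak H$. Assume that we are given a holomorphic frame $e_1(s),\ldots,e_5(s)$ of $V$ along $S$, such that
$$\Sym^2\langle e_1(s),e_2(s)\rangle\subset T_{S,s}.$$
Let $w(s)$ be the element (\ref{eqw}) attached to this frame. For a germ $\varphi$ of section of $\mathcal E$ on $\mathfrak H$ at $s_0$, we define $\rho(\varphi)\in\mathcal O_{S,s_0}$ by
$$\rho(\varphi)(s)=\langle\varphi(s),w(s)\rangle.$$

\begin{prop}\label{projets}
The germs $\rho(\gamma^*\delta)$, for $\gamma\in G(\Q)$ such that $\gamma s_0\in D$, span an infinite dimensional complex vector space.
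\end{prop}

The Lie algebra $\mathfrak g$ of $G(\C)$ acts on the germs of sections of $\mathcal E$. We will need the following computation.

\begin{lemm}\label{leorder}
There is an element $X\in\mathfrak g$ with the following property: if $\rho(\varphi)(s_0)\neq0$, then for every $k\geq0$, the function $\rho(X^k\varphi)$ vanishes to order exactly $k$ at $s_0$.
\end{lemm}
{\bf Proof.} Let $x_i\in E$ be the basis dual to $e_i(s_0)$, and lift the $e_i(s_0)$ to vectors $e_i\in H_\C$ spanning a Lagrangian complement of $E$. Let $h_\epsilon\in G(\C)$ send $e_1$ to $e_1+\epsilon x_1$ and fix the other nine basis vectors, and let $X$ be the generator of this one-parameter group. Each $h_\epsilon$ fixes $s_0$ and acts trivially on $E$ and $V$ at this point, hence also on $T_{\mathfrak H,s_0}$ and on the fiber of $\mathcal E$. If $\mathfrak m$ is the maximal ideal of $\mathcal O_{\mathfrak H,s_0}$, we thus have
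$$X(\mathfrak m^k\mathcal E)\subset\mathfrak m^{k+1}\mathcal E.$$
In particular $X^k\varphi$ vanishes to order at least $k$. Let $L_k$ be its term of degree $k$, a homogeneous polynomial on $T_{\mathfrak H,s_0}$ with values in the fiber of $\mathcal E$. The term of degree $k$ of $\rho(X^k\varphi)$ is the restriction of $\langle L_k,w(s_0)\rangle$ to $T_{S,s_0}$. As $u_1\in T_{S,s_0}$, it suffices to prove that
\begin{equation}\label{eqlead}
\langle L_k(u_1),w(s_0)\rangle\neq0.
\end{equation}

This number can be computed along any curve in $\mathfrak H$ tangent to $u_1$, with any extension of $w(s_0)$ along that curve. We take the curve
$$\ell(t)=\langle x_1+te_1,x_2,\ldots,x_5\rangle,$$
and the element $\widetilde w(t)$ attached by (\ref{eqw}) to the basis $e_1,\ldots,e_5$ of $H_\C/\ell(t)$. Put $j=1+\epsilon t$. We have
$$h_\epsilon(x_1+te_1)=j\,\bigl(x_1+(t/j)\,e_1\bigr),\qquad h_\epsilon(e_1)\equiv j^{-1}e_1\ \ {\rm mod}\ \ell(t/j).$$
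Thus $h_\epsilon$ sends $\ell(t)$ to $\ell(t/j)$, and in these bases it multiplies $u_1$, $u_2$ and $x_3\wedge x_4\wedge x_5\wedge e_1$ by $j^{-2}$, $j^{-1}$ and $j^{-1}$ respectively. Hence $h_\epsilon\widetilde w(t)=j^{-4}\widetilde w(t/j)$. If $F(t)=\langle\varphi(\ell(t)),\widetilde w(t)\rangle$, the corresponding function for $h_\epsilon^*\varphi$ is therefore $j^{-4}F(t/j)$, and the corresponding function for $X\varphi$ is
$$-t^2F'(t)-4tF(t).$$
By induction on $k$, the left hand side of (\ref{eqlead}) is equal to
$$(-1)^k\,\frac{(k+3)!}{3!}\,F(0),$$
and $F(0)=\rho(\varphi)(s_0)$ is not zero.
\cqfd

{\bf Proof of Proposition \ref{projets}.} Let $N=\{\gamma\in G(\R),\ \gamma s_0\in D\}$. This is an open set, stable under right multiplication by the stabilizer $U(5)$ of $s_0$. Since $G(\R)$ is transitive on $\mathfrak H$, the values at $s_0$ of the sections $\gamma^*\delta$, $\gamma\in N$, are not all zero. Their span is a representation of $U(5)$, so by Lemma \ref{lekostant} it is the whole fiber of $\mathcal E$. By the same lemma, the class of $w(s_0)$ is nonzero. We can thus choose $\gamma_0\in N$ such that $\varphi=\gamma_0^*\delta$ satisfies $\rho(\varphi)(s_0)\neq0$.

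Fix $n\geq1$, and let $J_n\subset\mathcal E/\mathfrak m^n\mathcal E$ be the complex span of the jets of the $\gamma^*\delta$ for $\gamma\in N\cap G(\Q)$. It is closed, being a subspace of a finite dimensional space. As $G(\Q)$ is dense in $G(\R)$, it contains the jet of $\gamma^*\delta$ for every $\gamma\in N$. Differentiating with respect to $\gamma$ at $\gamma_0$, we find that it contains the jet of $X_1\ldots X_k\varphi$ for all $X_1,\ldots,X_k$ in the Lie algebra of $G(\R)$, and then for all $X_1,\ldots,X_k\in\mathfrak g$ by complex multilinearity.

The map $\rho$ induces a linear map from $J_n$ to $\mathcal O_{S,s_0}/\mathfrak m_{S,s_0}^n$. By Lemma \ref{leorder}, its image contains functions of each of the orders $0,\ldots,n-1$. The span of the $\rho(\gamma^*\delta)$, $\gamma\in N\cap G(\Q)$, thus has dimension at least $n$, for every $n$.
\cqfd

\subsection{End of the proof of the theorems}

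{\bf Proof of Theorem \ref{criterion}.} For a polarized abelian fivefold $A$, intersection with a symmetric ample class is an isomorphism from $\CH^3(A)_2$ to $\CH^4(A)_2$ by \cite{kunnemann}. It induces a surjection modulo algebraic equivalence, so it is enough to treat the case of codimension $4$.

We may assume that $S$ is smooth. The variety of pairs $(s,W)$ satisfying (\ref{condition}) dominates $S$, so it has a holomorphic section near some point $s_0\in S$. We identify a neighborhood of $s_0$ in $M$ with an open set of $\mathfrak H$ by the period map, and we choose near $s_0$ a holomorphic frame $e_i(s)$ such that $W=\langle e_1(s),e_2(s)\rangle$. We are now in the situation of Proposition \ref{projets}.

Let $\gamma\in G(\Q)$ be such that $\gamma s_0\in D$. We claim that $\gamma^*\delta$ is the infinitesimal invariant of a cycle defined over an \'etale neighborhood of $s_0$ in $M$. Indeed, for $s\in M$ close to $s_0$, the map $\gamma^{-1}$ is an isomorphism of polarized rational Hodge structures from $H^1(\mathcal P_{\gamma s},\Q)$ to $H^1(\mathcal A_s,\Q)$. For a suitable integer $d>0$, the map $d\gamma^{-1}$ is induced by an isogeny $\mathcal A_s\rightarrow\mathcal P_{\gamma s}$. Consider the scheme of triples $(s,b,f)$, where $s\in M$, $b\in U$, and $f:\mathcal A_s\rightarrow\mathcal P_b$ is an isogeny such that $f^*\theta=d^2\theta$. It is \'etale over $M$, because the kernel of $f$ deforms uniquely with $\mathcal A_s$ and the period map of $\mathcal P$ is a local isomorphism. The isogeny found above determines a point of this scheme over $s_0$, and if $f$ now denotes the universal isogeny, the cycle $d^{-6}f^*\mathcal Z$ has infinitesimal invariant $\gamma^*\delta$ near this point. This proves the claim.

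Fix $r\geq1$. By Proposition \ref{projets}, we can choose $\gamma_1,\ldots,\gamma_r$ such that the germs $\rho(\gamma_i^*\delta)$ are linearly independent. Passing to a common \'etale neighborhood $(M',s_0')$ of $s_0$ in $M$, we get cycles
$$\mathcal Z_1,\ldots,\mathcal Z_r\in\CH^4(\mathcal A_{M'})_2$$
such that $\delta[\mathcal Z_i]=\gamma_i^*\delta$ near $s_0'$. Let $S'$ be the component of the inverse image of $S$ which contains $s_0'$, and let $Y'$ be an irreducible component of the inverse image of $Y$ which contains $S'$. Since $M'\rightarrow M$ is \'etale, the map $Y'\rightarrow Y$ is dominant and quasi-finite.

Let $\lambda\in\Q^r$ be nonzero, and put $\mathcal Z_\lambda=\sum\lambda_i\mathcal Z_i$. The set $\Sigma_\lambda$ of points of $M'$ over which $\mathcal Z_\lambda$ is algebraically equivalent to $0$ is a countable union of closed algebraic subsets. Suppose that it contains $S'$. Applying Theorem \ref{theovoisin} and Lemma \ref{letest} to the restriction of $\mathcal Z_\lambda$ over $S'$, we find that the function
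$$s\mapsto\langle\delta[\mathcal Z_\lambda](s),w(s)\rangle=\sum_i\lambda_i\,\rho(\gamma_i^*\delta)(s)$$
vanishes on a dense subset of a neighborhood of $s_0'$ in $S'$, hence identically. This contradicts the choice of the $\gamma_i$.

It follows that $\Sigma_\lambda\cap Y'$ is a countable union of proper closed subsets of $Y'$. As there are only countably many $\lambda$, the cycles $\mathcal Z_1,\ldots,\mathcal Z_r$ are linearly independent modulo algebraic equivalence over a very general point of $Y'$. Hence $\CH^4(\mathcal A_y)_2/alg$ has dimension at least $r$ for very general $y\in Y$. We conclude by taking the union of the exceptional sets over all $r$.
\cqfd

{\bf Proof of Theorem \ref{main}.} Fix a hyperelliptic curve $C_3$ of genus $3$, and consider the locus of products $JC_2\times JC_3$, where $C_2$ is a variable curve of genus $2$. Its tangent space at a general point is $\Sym^2H^{0,1}(C_2)$, so each component of its inverse image in $M$ satisfies (\ref{condition}).

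The curve obtained by gluing $C_2$ and $C_3$ at Weierstrass points is a limit of smooth hyperelliptic curves of genus $5$. Our locus is thus contained in the closure of the locus of hyperelliptic Jacobians. The latter is contained in the closure of the locus of all Jacobians. By a theorem of Collino \cite{collino}, it is also contained in the closure of the locus of intermediate Jacobians of smooth cubic threefolds. In each of the three cases, we apply Theorem \ref{criterion} to a component $Y$ of the inverse image in $M$ of the corresponding closure.
\cqfd

{\bf Proof of Theorem \ref{thirteen}.} Choose a point of $M$ representing $A$, and let $Y$ be the smallest closed subvariety of $M$ defined over $\overline\Q$ which contains it. Then $Y$ is irreducible of codimension at most $2$. At a smooth point $y\in Y$, the annihilator of $T_{Y,y}\subset\Sym^2V$ is spanned by at most two quadratic forms on $V$. Two general quadrics in $\mathbb P^4$ contain $16$ common lines, so by properness any two quadrics contain a common line. This line corresponds to a plane $W\subset V$ such that $\Sym^2W\subset T_{Y,y}$. Theorem \ref{criterion} therefore applies with $S=Y$.

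A very general fiber over $Y$ is conjugate to $A$ under an automorphism of $\C$ over $\overline\Q$, and the groups $\CH^p(A)_2/alg$ are invariant under such a conjugation.
\cqfd

\section{Comparison with the method of Nori and Fakhruddin}

The idea of producing infinitely many cycles by isogenies goes back to Nori \cite{nori}. In \cite{nori} and \cite{fakhruddin}, their independence comes from the action of the isogeny correspondences on the tower of covers of the moduli space. This argument extends to normal functions over locally symmetric varieties, as explained by Keast and Kerr \cite{keastkerr}, who also use Kostant's theorem, following Nori, to compute the spaces of infinitesimal invariants. It requires that the correspondences act on the base of the family, which is not the case for the families of Theorems \ref{main} and \ref{thirteen} in general. It also requires a cycle which is already known to be nontrivial on that family.

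Proposition \ref{projets} deals with both points. We do not need to know the invariant of any particular cycle along $S$, since the irreducibility of the fiber of $\mathcal E$ provides a translate on which the test of Lemma \ref{letest} is nonzero. Furthermore, the one-parameter group of Lemma \ref{leorder} does not have to preserve $S$. It only has to preserve a curve tangent to $S$ at one point. In this respect our argument is closer to the one of \cite{voisincy}, where infinite generation for Calabi-Yau threefolds is also read from infinitesimal invariants.

Let us finally explain why two subvarieties $S\subset Y$ appear in Theorem \ref{criterion}. At the Jacobian of a general curve $C$ of genus $5$, the annihilator of the tangent space to the Jacobian locus is the net of quadrics containing the canonical curve. The base locus of this net is $C$ itself, which contains no line. Condition (\ref{condition}) therefore fails for the Jacobian locus, and we have to perform the test on the products lying in its closure. We can then return to the very general Jacobian because all the cycles are defined over \'etale neighborhoods in the whole of $M$. Their existence rests on the dominance of the Prym map, and the test depends on the Hodge type found in Lemma \ref{lekostant}. Both conditions are met in dimension $5$, and our results do not decide whether the Griffiths groups of a very general Jacobian are finite dimensional for $g=4$ or $g\geq6$.

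\begin{thebibliography}{99}
\bibitem{bardelli} F. Bardelli. Curves of genus three on a general abelian threefold and the non-finite generation of the Griffiths group, in {\it Arithmetic of complex manifolds}, Lecture Notes in Math. 1399, Springer (1989), 10--26.
\bibitem{beauvilleprym} A. Beauville. Prym varieties and the Schottky problem, Invent. Math. 41 (1977), 149--196.
\bibitem{beauvilledec} A. Beauville. Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne, Math. Ann. 273 (1986), 647--651.
\bibitem{beauvillejac} A. Beauville. Algebraic cycles on Jacobian varieties, Compos. Math. 140 (2004), 683--688.
\bibitem{bl} C. Birkenhake, H. Lange. {\it Complex abelian varieties}, second edition, Springer (2004).
\bibitem{blr} S. Bosch, W. L\"utkebohmert, M. Raynaud. {\it N\'eron models}, Springer (1990).
\bibitem{ceresa} G. Ceresa. $C$ is not algebraically equivalent to $C^-$ in its Jacobian, Ann. of Math. 117 (1983), 285--291.
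\bibitem{clemens} H. Clemens. Homological equivalence, modulo algebraic equivalence, is not finitely generated, Publ. Math. IHES 58 (1983), 19--38.
\bibitem{collino} A. Collino. The fundamental group of the Fano surface I, in {\it Algebraic threefolds}, Lecture Notes in Math. 947, Springer (1982), 209--218.
\bibitem{demu} C. Deninger, J. Murre. Motivic decomposition of abelian schemes and the Fourier transform, J. Reine Angew. Math. 422 (1991), 201--219.
\bibitem{dosmith} R. Donagi, R. Smith. The structure of the Prym map, Acta Math. 146 (1981), 25--102.
\bibitem{fakhruddin} N. Fakhruddin. Algebraic cycles on generic abelian varieties, Compositio Math. 100 (1996), 101--119.
\bibitem{hain} R. Hain. Torelli groups and geometry of moduli spaces of curves, in {\it Current topics in complex algebraic geometry}, MSRI Publ. 28 (1995), 97--143.
\bibitem{keastkerr} R. Keast, M. Kerr. Normal functions over locally symmetric varieties, SIGMA 14 (2018), paper 116.
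\bibitem{kostant} B. Kostant. Lie algebra cohomology and the generalized Borel-Weil theorem, Ann. of Math. 74 (1961), 329--387.
\bibitem{kunnemann} K. K\"unnemann. A Lefschetz decomposition for Chow motives of abelian schemes, Invent. Math. 113 (1993), 85--102.
\bibitem{kunnemann2} K. K\"unnemann. On the Chow motive of an abelian scheme, in {\it Motives}, Proc. Sympos. Pure Math. 55, Part 1 (1994), 189--205.
\bibitem{nori} M. Nori. Cycles on the generic abelian threefold, Proc. Indian Acad. Sci. Math. Sci. 99 (1989), 191--196.
\bibitem{voisincy} C. Voisin. The Griffiths group of a general Calabi-Yau threefold is not finitely generated, Duke Math. J. 102 (2000), 151--186.
\bibitem{voisin} C. Voisin. Infinitesimal invariants for cycles modulo algebraic equivalence and $1$-cycles on Jacobians, Algebraic Geometry 1 (2014), 140--165.
\end{thebibliography}

\end{document}
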